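\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\stm}[2]{\medskip\noindent\textbf{#1} \textit{#2}\medskip}
\newcommand{\pf}[1]{\noindent\textit{#1}}
\begin{document}

\title{Framings of knots in non-orientable $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{small}
\noindent\textsf{ABSTRACT.} We determine which knots in an arbitrary
$3$-manifold have only finitely many framings up to isotopy. We show that the
number of framings is always $2$, $3$, $4$ or $\infty$, and that each value
occurs. The values $3$ and $4$ are impossible in orientable manifolds. They are
detected by a congruence modulo $4$ for the monodromy of a loop of knots.

\medskip
\noindent\textsf{MSC.} 57K10, 57K30, 57R40
\end{small}

\section{Introduction}

Let $M$ be a connected smooth $3$-manifold without boundary, which need not be
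compact or orientable. A \textit{knot} is a smooth embedding
$K:S^1=\R/\Z\to M$. A \textit{framing} of $K$ is a homotopy class of nowhere
zero sections of its normal bundle. Call two framings equivalent if an isotopy
from $K$ to itself carries one to the other, and let $|K|$ be the number of
equivalence classes. A loop in $M$ is called \textit{preserving} or
\textit{reversing} according to its effect on local orientations.

In $S^3$ the self-linking number shows that $|K|=\infty$. Chernov [C] proved
the same for every knot in an orientable manifold without non-separating
spheres; see also [HP] and [K]. Cahn, Chernov and Sadykov completed the
orientable case and found necessary conditions for finiteness in the
non-orientable case.

\stm{Theorem (Cahn, Chernov, Sadykov [CCS]).}{\textbf{(a)} Let $M$ be
orientable. Then $|K|=2$ if $K$ crosses some embedded sphere exactly once, and
$|K|=\infty$ otherwise.

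\noindent\textbf{(b)} Let $M$ be non-orientable and $|K|<\infty$. Then at least
one of the following holds: $K$ is reversing; some isotopy from $K$ to itself
reverses the orientation of the normal bundle; $K$ crosses an embedded sphere
or projective plane exactly once; $K$ has a twisted sphere.}

Here a \textit{twisted sphere} for $K$ is an embedded sphere $S$ which meets $K$
transversely in exactly two points, so that an arc of $K$ and an arc in $S$
joining these points form a reversing loop. If $K$ is preserving, the choice of
arcs does not matter. Links in oriented manifolds are treated in [BIMPW].

Part (b) leaves two questions. Which knots in non-orientable manifolds have
finitely many framings? What can the number of framings be? We answer both.
Define a \textit{dual surface} for $K$ to be an embedded sphere or
\textit{two-sided} projective plane which meets $K$ transversely in exactly one
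point.

\stm{Theorem 1.}{The number $|K|$ is finite if and only if $K$ is reversing,
has a dual surface, or has a twisted sphere. In the first two cases $|K|=2$.}

\stm{Theorem 2.}{For every knot in every $3$-manifold,
$|K|\in\{2,3,4,\infty\}$. Each of these values is attained by a preserving knot
in a closed non-orientable $3$-manifold.}

Thus the normal orientation and the one-sided projective planes can be removed
from the list in (b), and the remaining conditions are sufficient. The values
$3$ and $4$ come from the next result.

\stm{Theorem 3.}{Suppose that $M$ contains no two-sided projective plane. Let
$K$ be a preserving knot which has a twisted sphere $S$ and has even
intersection number with every embedded sphere. Then $|K|=3$ if some isotopy
from $K$ to itself reverses the orientation of the normal bundle, and $|K|=4$
otherwise. The first case can occur only if $S$ is non-separating and $K$
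represents the square of a reversing element of $\pi_1(M)$.}

Theorems 1 and 3 give the following extension of Chernov's theorem.

\stm{Corollary.}{If $M$ contains neither a non-separating sphere nor a
two-sided projective plane, then
$$|K|=\begin{cases}
2&\text{if $K$ is reversing,}\\
4&\text{if $K$ is preserving and has a twisted sphere,}\\
\infty&\text{otherwise.}
\end{cases}$$}

In one situation our results show that $|K|\in\{2,3,4\}$ without deciding
between these values. This is the case of a preserving knot which has a twisted
sphere and no dual surface, and for which the hypotheses of Theorem 3 fail.
Example 3 in Section 5 shows that the conclusion of Theorem 3 can then fail too.

The proofs take place in the orientation cover. They use McCullough's theorem on
boundary Dehn twists [M], and Kaiser's formula [K] for the framing change along
a loop of knots in an oriented manifold. The main new step is Lemma 5, which
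counts modulo $2$ the collisions of a moving curve with its image under the deck
transformation.

\section{The monodromy group}

Let $\gamma=(K_t)$, $t\in S^1$, be a smooth loop of knots based at $K$. The
normal bundles of the $K_t$ form a plane bundle $\nu_\gamma$ over
$S^1\times S^1$. Transport in the $t$-direction defines a permutation of the
framings of $K$, the \textit{monodromy} of $\gamma$. The monodromies form a
group $G(K)$, and $|K|$ is the number of its orbits. The loop $t\mapsto K_t(0)$
is the \textit{track} of $\gamma$. Its class commutes with the class of $K$ in
$\pi_1(M)$.

The framings of $K$ form a torsor over $H^1(S^1;\Z^w)$, where $\Z^w$ is the
orientation system of the normal bundle. This group is $\Z$ if $K$ is
preserving and $\Z/2$ if $K$ is reversing. In both cases the difference of two
framings, taken modulo $2$, is the number of zeros modulo $2$ of a generic
homotopy of sections between them.

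\stm{Lemma 1.}{A framing and its image under a monodromy have even difference.
In particular, $|K|=2$ for every reversing knot.}

\pf{Proof.} Put $\Gamma(s,t)=K_t(s)$. Then
$\Gamma^*TM\cong\nu_\gamma\oplus\R$. Wu's formula gives $w_2=w_1^2$ on a closed
$3$-manifold, and hence, by doubling, on a compact neighbourhood of the image of
$\Gamma$. All squares of classes in $H^1(S^1\times S^1;\Z/2)$ vanish. Therefore
$w_2(\nu_\gamma)=0$.

Transport a framing along $\gamma$ and then join the result to the original
framing by a generic homotopy of sections. This gives a generic section of
$\nu_\gamma$. It has an even number of zeros, and all of them belong to the
homotopy. $\square$

\medskip
\textit{From now on $K$ is preserving.} Orient a tubular neighbourhood of $K$
and choose a framing. This identifies the set of framings with $\Z$. By Lemma 1
every monodromy has the form
$$n\longmapsto \pm n+c,\qquad c\in2\Z .$$
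The sign is negative exactly when the orientation of the normal bundle is
reversed, that is, when the track is reversing. In this case we call the
monodromy a \textit{reflection}. The translations in $G(K)$ form a subgroup
$d(K)\Z$, where $d(K)\geq0$ is even. We call $d(K)$ the \textit{period} of $K$.

\stm{Proposition.}{If $d(K)=0$ then $|K|=\infty$. If $d(K)=2$ then $|K|=2$. If
$d(K)=4$, then $|K|=3$ when $G(K)$ contains a reflection and $|K|=4$ when it
does not.}

\pf{Proof.} The translations have index at most two in $G(K)$. So for $d(K)=0$
each orbit has at most two elements. For $d(K)=2$ the orbits are the two parity
classes. For $d(K)=4$ all reflections induce the same involution $n\mapsto c-n$
of $\Z/4$. Since $c$ is even, this involution has two fixed points and hence
three orbits. $\square$

\medskip
Sections 3 and 4 prove the following two statements about the period.

\stm{Theorem 4.}{If $K$ has a dual surface then $d(K)=2$. If $K$ has a twisted
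sphere then $d(K)\in\{2,4\}$. If $K$ has neither, then $d(K)=0$.}

\stm{Theorem 5.}{Under the hypotheses of Theorem 3 we have $d(K)=4$.}

We write $\Mt\to M$ for the orientation cover and $\sigma$ for its deck
transformation. The manifold $\Mt$ is oriented, and $\sigma$ is a free
involution which reverses the orientation. The knot $K$ has two disjoint lifts
$K^+$ and $K^-=\sigma K^+$. Put $L=K^+\cup K^-$.

\section{Non-zero periods come from embedded surfaces}

We begin the proof of Theorem 4 with the light bulb trick, in the form of a
twist along a surface. Let $F$ be a dual surface or a twisted sphere. Identify
$F$ with $S^2$ or $\R P^2$ so that the points of $F\cap K$ lie on the axis of
the rotations $R_\theta\in SO(3)$. Choose a collar $F\times[0,1]$ which meets
$K$ in $(F\cap K)\times[0,1]$. Let $\beta:[0,1]\to[0,2\pi]$ be smooth, equal to
$0$ near $0$ and to $2\pi$ near $1$. Define
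$$\tau_F(x,r)=(R_{\beta(r)}x,r)$$
on the collar, and extend by the identity. Then $\tau_F$ fixes $K$ pointwise.

\stm{Lemma 2.}{The map $\tau_F$ translates the framings by $\pm1$ if $F$ is a
dual surface, and by $\pm2$ if $F$ is a twisted sphere. In both cases
$\tau_F^2$ is isotopic to the identity.}

\pf{Proof.} The framing receives one full twist along each strand of $K$ in the
collar. This proves the claim for a dual surface. At the two poles of an
oriented sphere, $R_\theta$ rotates the tangent planes in opposite senses. So
for a twisted sphere the two twists have opposite signs with respect to an
orientation of the collar. By the definition of a twisted sphere, this
orientation agrees with that of the tubular neighbourhood of $K$ along exactly
one of the two strands. Hence the two contributions add up.

The loop $r\mapsto R_{2\beta(r)}$ is null-homotopic in $SO(3)$. A null-homotopy
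gives an isotopy from $\tau_F^2$ to the identity, supported in the collar.
$\square$

\medskip
Applying this isotopy to $K$ gives a loop of knots whose monodromy is
translation by $\pm2$ or $\pm4$, respectively. As $d(K)$ is even, the first two
assertions of Theorem 4 follow. For the third we need the following result,
which is Theorem 1 of [M].

\stm{Theorem (McCullough).}{Let $X$ be a compact orientable $3$-manifold, and
let $C_1,\dots,C_n$ be disjoint, essential, pairwise non-isotopic simple closed
curves in $\partial X$. Suppose that a homeomorphism of $X$ restricts on
$\partial X$ to a product of non-zero powers of the Dehn twists about the $C_i$.
Then each $C_i$ either bounds a disc in $X$, or cobounds an incompressible
annulus in $X$ with some $C_j$, $j\neq i$.}

\pf{End of the proof of Theorem 4.} Suppose that translation by $k\neq0$ is a
monodromy. We must find a dual surface or a twisted sphere.

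Extend the loop of knots to a compactly supported ambient isotopy from the
identity to a diffeomorphism $f$. By uniqueness of tubular neighbourhoods we may
assume that $f$ preserves a tubular neighbourhood $N=S^1\times D^2$ of $K$ and
acts on it by $(s,z)\mapsto(s,e^{2\pi iks}z)$. Choose a compact connected
submanifold $M_0\subset M$ whose interior contains $N$ and the support of the
isotopy.

Lift the isotopy to $\Mt$, starting at the identity. Since the track is
preserving, the final map $\tilde f$ fixes $K^+$ and $K^-$. Let $X$ be the
component of the preimage of $M_0\setminus\mathrm{int}\,N$ adjacent to $K^+$.
On each boundary torus of $X$ over $\partial N$, the map $\tilde f$ is a
non-zero power of the Dehn twist about the meridian. On the rest of
$\partial X$ it is the identity. By McCullough's theorem, the meridian of $K^+$
bounds a disc in $X$ or cobounds an annulus with the meridian of $K^-$. Adding
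meridian discs gives an embedded sphere in $\Mt$, transverse to $L$. It either
meets $L$ exactly once, or meets each of $K^+$ and $K^-$ exactly once. Call a
sphere of the second kind \textit{good}.

Suppose first that some embedded sphere meets $L$ transversely in exactly one
point. Then the meridian of $K$ is null-homotopic in
$M\setminus\mathrm{int}\,N$. The loop theorem ([H], Chapter 4), applied to an
annular neighbourhood of the meridian in $\partial N$, shows that the meridian
bounds an embedded disc there. So $K$ has a dual sphere. We may therefore assume
that
$$\text{no embedded sphere meets $L$ transversely in exactly one point.}
\eqno(*)$$

Then a good sphere exists. We make it equivariant by the classical innermost
disc argument for involutions, keeping track of $L$. Among the good spheres $S$
which are transverse to $\sigma S$ and satisfy $S\cap\sigma S\cap L=\emptyset$,
choose one for which $S\cap\sigma S$ has the fewest circles.

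If $S\cap\sigma S=\emptyset$, then $S$ projects to an embedded sphere meeting
$K$ twice. An arc of $K$ between the two points lifts to an arc of $K^+$ from
$S$ to $\sigma S$. Thus the projection of $S$ is a twisted sphere.

Otherwise $\sigma S$ contains at least two innermost discs. One of them, say
$D$, contains at most one point of $L$. The circle $c=\partial D=D\cap S$
divides $S$ into discs $D_1$ and $D_2$. Apply $(*)$ to the spheres $D\cup D_1$
and $D\cup D_2$. If $D$ misses $L$, one of the $D_j$ contains both points of
$S\cap L$. If $D$ meets $L$, each $D_j$ contains one of them. In either case we
can number the discs so that $S'=D\cup D_1$ is good. There are three cases.

\smallskip
(i) \textit{$\sigma c\neq c$.} Then $D\cap\sigma D=\emptyset$. Push $D$ slightly
off $\sigma S$, to the side on which $D_1$ leaves $c$, and shorten $D_1$
accordingly. This gives a good sphere $S''=D'\cup D_1'$. The disc $D'$ misses
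$\sigma S$ and $\sigma D'$, and $\sigma D'$ misses $S$. Hence
$S''\cap\sigma S''=D_1'\cap\sigma D_1'$. This consists of circles of
$S\cap\sigma S$ other than $c$, contrary to the choice of $S$.

\smallskip
(ii) \textit{$\sigma c=c$ and $\sigma D=D_2$.} Four sheets meet along $c$, in
the cyclic order $D_1$, $D$, $D_2$, $\sigma D_1$. The first two form $S'$ and
the last two form $\sigma S'$. So these spheres bound opposite quadrants along
$c$, and rounding the corner of $S'$ separates them there. The remaining
intersections are the circles of
$\mathrm{int}\,D_1\cap\mathrm{int}\,\sigma D_1$. Again this contradicts the
choice of $S$.

\smallskip
(iii) \textit{$\sigma c=c$ and $\sigma D=D_1$.} Then $\sigma S'=S'$, and $S'$
covers an embedded projective plane which meets $K$ once. A free involution of a
$2$-sphere reverses its orientation. Since $\sigma$ also reverses the
orientation of $\Mt$, it preserves the sides of $S'$. So the projective plane is
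two-sided, and after smoothing it is a dual surface. $\square$

\section{Computation of the period modulo 4}

In this section we prove Theorem 5. Since $K$ has a twisted sphere, $M$ is
non-orientable and $\Mt$ is connected. We first determine the possible tracks.

\stm{Lemma 3.}{Let $K$ have a twisted sphere $S$, and let $g\in\pi_1(M)$ be the
class of $K$. The centralizer of $g$ is infinite cyclic. It is generated by $g$
or by an element $h$ with $h^2=g$. If $S$ separates, it is generated by $g$.}

\pf{Proof.} The group $\pi_1(M)$ acts on the tree dual to the lifts of $S$ in
the universal cover, and the edge stabilizers are trivial. A lift of $K$ to a
line determines a bi-infinite edge path. If two consecutive crossings were with
the same lift of $S$, then an arc of $K$ and an arc in $S$ would form a
null-homotopic loop. But such a loop is reversing. Hence the path does not
backtrack, and it is an axis along which $g$ translates by $2$.

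The centralizer of $g$ acts on this axis by translations. The action is faithful
because the edge stabilizers are trivial. So the centralizer is generated by an
element of translation length $1$ or $2$. If $S$ separates, the two sides of $S$
give an invariant $2$-colouring of the vertices, and all translation lengths are
even. $\square$

\medskip
Let $\Lambda$ be the component of $K^+$ in the space of smooth maps
$S^1\to\Mt$. A loop in $\Lambda$ is a map $\Gamma:S^1\times S^1\to\Mt$, and we
let $a(\Gamma)\in H_2(\Mt;\Z)$ be its homology class. This class is additive
under composition of loops and invariant under free homotopy. A dot denotes the
intersection number.

The next lemma is the embedded case of the formula in Section 4 of [K]. We
recall its short proof.

\stm{Lemma 4 (Kaiser).}{If $\Gamma$ is a loop of knots in $\Mt$, based at $K^+$,
whose monodromy is translation by $k$, then $k=\pm2\,a(\Gamma)\cdot K^+$.}

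\pf{Proof.} The map $(s,t)\mapsto(\Gamma(s,t),t)$ embeds a torus in
$\Mt\times S^1$ with normal Euler number $\pm k$. This Euler number is the
homological self-intersection of the torus. With suitable orientations, the
class of the torus is $a(\Gamma)\times[\mathrm{pt}]+[K^+]\times[S^1]$. Both
summands have self-intersection zero, and their product is
$\pm a(\Gamma)\cdot K^+$. $\square$

\medskip
So we have to show that $a(\Gamma)\cdot K^+$ is even. This is false for general
loops of knots in $\Mt$, because $K^+$ crosses a lift of the twisted sphere
exactly once. We must use that our loop is lifted from a loop of knots in $M$.

Call $u\in\Lambda$ \textit{clean} if $u(S^1)\cap\sigma u(S^1)=\emptyset$. The
clean maps are open and dense in $\Lambda$. For a loop $\Gamma$ in $\Lambda$
consider the set of collisions
$$Z(\Gamma)=\{(\{s,s'\},t)\ :\ \Gamma(s,t)=\sigma\Gamma(s',t)\},$$
where the pair $\{s,s'\}$ is unordered. As $\sigma$ has no fixed points,
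$Z(\Gamma)$ is a compact subset of the $3$-manifold of triples $(\{s,s'\},t)$
with $s\neq s'$. By multijet transversality it is finite for generic $\Gamma$,
and a generic homotopy of loops gives a compact $1$-dimensional cobordism
between the two collision sets. Therefore
$$\psi(\Gamma)=\#Z(\Gamma)\in\Z/2$$
depends only on the free homotopy class of $\Gamma$ in $\Lambda$. It is additive
for loops based at a clean map.

\stm{Lemma 5.}{Suppose that $M$ contains no two-sided projective plane and that
$K$ has a twisted sphere. Then for every loop $\Gamma$ in $\Lambda$ the class
$a(\Gamma)$ is an integral combination of lifts of spheres embedded in $M$, and
$$\psi(\Gamma)\equiv a(\Gamma)\cdot K^-\pmod 2 .$$}

\pf{Proof.} It is enough to check both assertions on generators of
$\pi_1(\Lambda,K^+)$, and we may change each generator by a free homotopy.
Evaluation at $0\in S^1$ is a fibration. Its homotopy sequence gives an exact
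sequence
$$\pi_2(\Mt)\longrightarrow\pi_1(\Lambda,K^+)\longrightarrow C
\longrightarrow1,$$
where $C$ is the centralizer of $g$ in $\pi_1(\Mt)$.

By Lemma 3, $C$ has a generator $h$ with $g=h^m$, where $m$ is $1$ or $2$.
Represent $h$ by a loop $v$ in $\Mt$ whose image is disjoint from that of
$\sigma v$. Then
$$\Gamma(s,t)=v(ms+t)$$
is a loop in $\Lambda$ with track $h$. It has no collisions. It factors through
a circle, so $a(\Gamma)=0$. Both assertions hold for this loop.

It remains to treat the image of $\pi_2(\Mt)=\pi_2(M)$. Epstein's projective
plane theorem ([E]; see also [H], Chapter 4) states that a proper
$\pi_1(M)$-invariant subgroup of $\pi_2(M)$ omits the class of an embedded
sphere, or of the double cover of an embedded two-sided projective plane. In our
case it follows that $\pi_2(M)$ is generated, as a group, by embedded spheres
joined to the base point by paths. In $\Mt$ such a generator is an embedded
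sphere $P$ with $P\cap\sigma P=\emptyset$, together with a path to the base
point.

Pull the base point of $K^+$ along this path. We obtain a map $u\in\Lambda$
which is constant, with value $p\in P$, on an interval $J\subset S^1$. We can
arrange that $u$ is clean and that $\sigma u$ is transverse to $P$. Up to free
homotopy, the loop $\Gamma$ belonging to our generator is as follows. For
$s\notin J$ it is given by $\Gamma(s,t)=u(s)$. It maps the boundary of the
square $J\times[0,1]$ to $p$, and it maps the interior diffeomorphically onto
$P\setminus\{p\}$. In particular $a(\Gamma)=\pm[P]$.

There is no collision with $s,s'\notin J$, since $u$ is clean. There is none
with $s,s'\in J$, since $P\cap\sigma P=\emptyset$. The remaining collisions are
transverse, and they correspond bijectively to the intersections of $\sigma u$
with $P$. As $\sigma u$ is homotopic to $K^-$, we get
$\psi(\Gamma)\equiv P\cdot K^-$. $\square$

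\medskip
\pf{Proof of Theorem 5.} Let $\gamma$ be a loop of knots in $M$ whose monodromy
is translation by $k$. Its track is preserving, so it lifts to a loop of knots
$\Gamma$ based at $K^+$. Each knot of this loop projects injectively to $M$ and
is therefore clean. Thus $\psi(\Gamma)=0$, and $a(\Gamma)\cdot K^-$ is even by
Lemma 5.

If $P$ is a lift of a sphere embedded in $M$, then $P\cdot K^++P\cdot K^-$ is
congruent modulo $2$ to the intersection number of that sphere with $K$. This is
even by hypothesis. By the first assertion of Lemma 5,
$a(\Gamma)\cdot K^++a(\Gamma)\cdot K^-$ is even as well.

Hence $a(\Gamma)\cdot K^+$ is even, and Lemma 4 shows that $4$ divides $k$.
Theorem 4 now gives $d(K)=4$. $\square$

\section{Proof of the main results and examples}

Theorem 1 and the first assertion of Theorem 2 follow from Lemma 1, the
Proposition and Theorem 4.

The first assertion of Theorem 3 follows from the Proposition and Theorem 5. If
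$G(K)$ contains a reflection, then the centralizer of $g$ contains a reversing
element, namely a track. Since $g$ is preserving, Lemma 3 shows that $g=h^2$
with $h$ reversing, and that $S$ does not separate. This proves Theorem 3. The
Corollary follows because a separating sphere has even intersection number with
every knot.

To finish the proof of Theorem 2 we realize the four values. A null-homotopic
knot has no dual surface, for homological reasons, and no twisted sphere, by the
proof of Lemma 3. So it has infinitely many framings in every $M$. For the
finite values let
$$Y=(S^2\times\R)\,/\,(x,r)\sim(-x,r+1)$$
be the non-orientable $S^2$-bundle over the circle. Note that a two-sided
projective plane contains a reversing loop of order two. So a manifold with
torsion-free fundamental group contains no such plane.

\medskip
\noindent\textbf{Example 1 (three framings).} Fix $e\in S^2$ and define
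$K(s)=[e,2s]$ in $Y$. This knot is preserving and is zero in $H_1(Y;\Z/2)$. The
fibre $S^2\times\{0\}$ meets it in $[e,0]$ and $[-e,0]$ and is a twisted sphere.
Thus Theorem 3 applies. Let $e_t$, $0\leq t\leq1$, be a path in $S^2$ from $e$
to $-e$, and put
$$K_t(s)=[e_t,\,2s+t].$$
Each $K_t$ is an embedding, and $K_1(s)=[-e,2s+1]=K(s)$. The track of this loop
generates $\pi_1(Y)$, so it is reversing. Hence $|K|=3$.

\medskip
\noindent\textbf{Example 2 (four framings).} Let $M_1$ and $M_2$ be copies of
the product of the Klein bottle with a circle. Choose a reversing knot in each,
and let $K\subset M=M_1\#M_2$ be a connected sum of the two knots. Then $K$ is
preserving, and the connected sum sphere is twisted. The group $\pi_1(M)$ is
torsion-free and has no infinite cyclic free factor. So $M$ contains no
two-sided projective plane and no non-separating sphere. The Corollary gives
$|K|=4$.

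\medskip
\noindent\textbf{Example 3 (two framings without a dual surface).} The rotations
$R_\theta$ of $S^2$ define a circle action on $Y$ with fixed points. Let $B$ be
a small invariant ball around a fixed point. Choose a knot which represents
$3\in\pi_1(Y)=\Z$ and meets $B$ in the axis of rotation. This knot is reversing.
Use $B$ to form the connected sum $K\subset M=Y\#Y$ of two copies of it. Then
$K$ is preserving and $S=\partial B$ is a twisted sphere.

The twist $\tau_S$ is isotopic to the identity. Indeed, take an invariant collar
$S\times[0,1]$ in the first summand, with $S\times\{0\}=S$. At time $t\in[0,1]$
apply the identity on the second summand, the map
$(x,r)\mapsto(R_{t\beta(r)}x,r)$ on the collar, and the rotation by $2\pi t$ on
the rest of the first summand. By Lemma 2 this gives $d(K)=2$, and so $|K|=2$.

The class of $K$ in $H_1(M;\Z)$ is divisible by $3$. Therefore $K$ cannot cross
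any closed two-sided surface exactly once, and it has no dual surface. It does
have odd intersection number with a fibre of $Y$. So the parity hypothesis in
Theorem 3 cannot be omitted.

\bigskip
\begin{small}
\centerline{\textsc{References}}
\begin{description}

\item[{[BIMPW]}] \textsc{R.\ P.\ Bakshi, D.\ Ibarra, G.\ Montoya-Vega,
J.\ H.\ Przytycki, D.\ Weeks}. \textsl{On framings of links in $3$-manifolds}.
Canad.\ Math.\ Bull.\ 64, 2021, 752--764

\item[{[CCS]}] \textsc{P.\ Cahn, V.\ Chernov, R.\ Sadykov}.
\textsl{The number of framings of a knot in a $3$-manifold}.
J.\ Knot Theory Ramifications 23, 2014, 1450072

\item[{[C]}] \textsc{V.\ Chernov}.
\textsl{Framed knots in $3$-manifolds and affine self-linking numbers}.
J.\ Knot Theory Ramifications 14, 2005, 791--818

\item[{[E]}] \textsc{D.\ B.\ A.\ Epstein}.
\textsl{Projective planes in $3$-manifolds}.
Proc.\ London Math.\ Soc.\ (3) 11, 1961, 469--484

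\item[{[H]}] \textsc{J.\ Hempel}. \textsl{$3$-Manifolds}.
Annals of Mathematics Studies 86, Princeton University Press 1976

\item[{[HP]}] \textsc{J.\ Hoste, J.\ H.\ Przytycki}.
\textsl{Homotopy skein modules of orientable $3$-manifolds}.
Math.\ Proc.\ Cambridge Philos.\ Soc.\ 108, 1990, 475--488

\item[{[K]}] \textsc{U.\ Kaiser}.
\textsl{Quantum deformations of fundamental groups of oriented $3$-manifolds}.
Trans.\ Amer.\ Math.\ Soc.\ 356, 2004, 3869--3880

\item[{[M]}] \textsc{D.\ McCullough}.
\textsl{Homeomorphisms which are Dehn twists on the boundary}.
Algebr.\ Geom.\ Topol.\ 6, 2006, 1331--1340

\end{description}
\end{small}
\end{document}
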